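\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\arxiv}[1]{{\tt \href{http://arxiv.org/abs/#1}{arXiv:#1}}}

\begin{document}
\title[Threshold behavior of long range random walks]{A short proof of the anomalous threshold behavior of long range random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murugan and Saloff-Coste found the order of the largest return probability of a heavy tailed symmetric random walk on a graph with sub-Gaussian heat kernel, for every value of the jump index. We give a short proof of their theorem that relies only on the spectral theorem and basic facts about regular variation. Each of the two bounds is obtained by evaluating a comparison of Dirichlet forms on a heat kernel.
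\end{abstract}
\maketitle

\section{Introduction}

On a group of polynomial growth, the return probability of a random walk with power law jumps changes its behavior when the jump index crosses $2$; see \cite{SZ}. Murugan and Saloff-Coste \cite{MS} discovered that on fractal-like graphs the change occurs at the walk dimension instead. They obtained sharp bounds below, at and above this threshold. The purpose of this note is to prove their theorem by a shorter and more elementary argument.

Throughout, $\Gamma$ is a connected, locally finite, infinite graph with graph distance $d$ and positive symmetric weights $\mu_{xy}$ on its edges. We regard $\mu(x)=\sum_{y\sim x}\mu_{xy}$ as a measure on $\Gamma$, and write $B(x,r)=\{y: d(x,y)\le r\}$ and $\N=\{0,1,2,\ldots\}$. The assumptions on the volume are that
\begin{equation}\label{e-vol}
C_\mu^{-1}\le\mu(x)\le C_\mu,\qquad V(2r)\le C_DV(r),\qquad C_h^{-1}\le\frac{\mu(B(x,r))}{V(r)}\le C_h
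\end{equation}
for all $x\in\Gamma$ and $r>0$, where $V:[0,\infty)\to(0,\infty)$ is continuous and increasing. With $\alpha=\log_2C_D$, they give
\begin{equation}\label{e-vc}
V(R)\le C_D(R/r)^\alpha\,V(r),\qquad 0<r\le R.
\end{equation}

By a \emph{symmetric Markov operator} we mean an operator $Tf(x)=\sum_y t(x,y)f(y)\mu(y)$ with $t(x,y)=t(y,x)\ge0$ and $T1=1$. We write $t_n$ for the kernel of $T^n$ with respect to $\mu$, and set
\[
\psi_T(n)=\sup_{x\in\Gamma}t_{2n}(x,x),\qquad n\in\N.
\]
The natural random walk, which moves from $x$ to a neighbor $y$ with probability $\mu_{xy}/\mu(x)$, defines such an operator $P$. We assume that it obeys the \emph{sub-Gaussian estimates} with walk dimension $\gamma>1$: for all $x,y\in\Gamma$,
\begin{align}
p_n(x,y)&\le\frac{C}{V(n^{1/\gamma})}\exp\left[-\left(\frac{d(x,y)^\gamma}{Cn}\right)^{\frac1{\gamma-1}}\right],&& n\ge1,\label{e-ue}\\
(p_n+p_{n+1})(x,y)&\ge\frac{c}{V(n^{1/\gamma})}\exp\left[-\left(\frac{d(x,y)^\gamma}{cn}\right)^{\frac1{\gamma-1}}\right],&& n\ge1\vee d(x,y).\label{e-le}
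\end{align}

The long range walk is given by a symmetric Markov operator $K$ whose kernel satisfies
\begin{equation}\label{e-J}
\frac{C_\phi^{-1}}{V(d(x,y))\phi(d(x,y))}\le k(x,y)\le\frac{C_\phi}{V(d(x,y))\phi(d(x,y))},\qquad x,y\in\Gamma.\tag{$J_\phi$}
\end{equation}
Here $\phi:[0,\infty)\to[1,\infty)$ is continuous and regularly varying of index $\beta>0$, the \emph{jump index}. Put
\[
\eta(R)=R^\gamma\Big/\int_0^R\frac{s^{\gamma-1}\,ds}{\phi(s)},
\]
and let $\zeta:[0,\infty)\to[1,\infty)$ be a continuous non-decreasing asymptotic inverse of $\eta$.

\begin{theorem}[{\cite[Theorem 1.1]{MS}}]\label{t-main}
Assume \eqref{e-vol}, \eqref{e-ue} and \eqref{e-le}, and let $K$ be a symmetric Markov operator satisfying \eqref{e-J}. Then, for some $C>0$ and all $n\in\N$,
\[
\frac{C^{-1}}{V(\zeta(n))}\le\psi_K(n)\le\frac{C}{V(\zeta(n))}.
\]
\end{theorem}

\begin{example}
Take $\phi(t)=(1+t)^\beta$. Then $\zeta(n)$ has order $n^{1/\beta}$ if $\beta<\gamma$, order $(n\log n)^{1/\gamma}$ if $\beta=\gamma$, and order $n^{1/\gamma}$ if $\beta>\gamma$.
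\end{example}

The proof in \cite{MS} begins by establishing sub-Gaussian estimates for the auxiliary chain $\frac12(P+P^2)$ and comparing $K$ with a subordinate of that chain. The upper bound then passes through a pseudo-Poincar\'e inequality, a Nash inequality, Coulhon's ultracontractivity theorem \cite{Cou}, and an estimate of the implicit decay rate which that theorem provides. The lower bound applies the method of Coulhon and Grigor'yan \cite{CG} to a cutoff function, whose existence comes from the resistance estimate of Grigor'yan and Telcs \cite{GT}. Later work obtains off-diagonal estimates with further machinery. See \cite{MS2} for $\beta<\gamma$ on graphs of polynomial growth, and \cite{BKKL,LM} for continuous time processes on spaces that carry a diffusion.

We keep the idea of subordination from \cite{MS}, and use it to compare the Dirichlet forms of $K$ and $P$ (Proposition \ref{p-comp}). The rest of the argument is replaced by one observation: the heat kernel of any symmetric Markov operator, averaged over two consecutive times, has small energy (Lemma \ref{l-energy}). Inserting the heat kernel of $K$ into one side of the comparison bounds $\psi_K(2n)$ in terms of $\psi_K(n)$, and this yields the upper bound. Inserting the heat kernel of $P$ into the other side yields the lower bound. Thus we need no auxiliary chain, no ultracontractivity theorem and no resistance estimate.

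The individual devices have earlier sources. Lemma \ref{l-sub} is a variant of the kernel comparison in \cite[Section 2]{MS}, written as an integral as in \cite[Lemma 4.2]{BKKL}. The two halves of Proposition \ref{p-comp} correspond to estimates in \cite[Sections 2 and 4]{MS}. On groups, Bendikov and Saloff-Coste \cite{BS} compare long range Dirichlet forms with functions of $I-P$. The splitting of $\norm{f}_2^2$ in Section \ref{s-upper} is classical (see \cite{CKS}), and iteration over dyadic times is used for upper bounds by Hebisch and Saloff-Coste \cite{HS}. The energy of $p_n+p_{n+1}$ is exploited, also for upper bounds, by Barlow, Coulhon and Kumagai \cite{BCK}.

\begin{remark}\leavevmode
\begin{enumerate}[(a)]
\item In \cite{MS} the lower bound is proved under the further hypothesis that $\mu_{xy}/\mu(x)\ge p_0>0$ on every edge. Our proof does not use it.
\item Our proof of the upper bound uses neither \eqref{e-le} nor the upper bound in \eqref{e-J}. Our proof of the lower bound uses \eqref{e-ue} only for $x=y$, uses \eqref{e-le} only for $d(x,y)\le n^{1/\gamma}$, and does not use the lower bound in \eqref{e-J}.
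\end{enumerate}
\end{remark}

\subsection{Preliminaries on regular variation and Markov operators}
We write $A\lesssim B$ if $A\le CB$ for a constant $C$ that depends only on $V$, $\phi$, $\zeta$, $\gamma$ and the constants in the hypotheses. We write $A\simeq B$ if $A\lesssim B\lesssim A$.

We use three textbook facts about regular variation. First, Potter's bound \cite[Theorem 1.5.6]{BGT} gives
\begin{equation}\label{e-pot}
\phi(s)/\phi(t)\lesssim\max\big((s/t)^{\beta/2},(s/t)^{2\beta}\big),\qquad s,t\ge1.
\end{equation}
Second, the integral in the definition of $\eta$ is regularly varying of index $\gamma-\beta$ if $\beta\le\gamma$ \cite[Propositions 1.5.8 and 1.5.9a]{BGT}. It converges if $\beta>\gamma$, so in all cases $\eta$ is regularly varying of index $\sigma=\beta\wedge\gamma$. Third, an asymptotic inverse of such a function is regularly varying of index $1/\sigma$ \cite[Theorem 1.5.12]{BGT}. Since $\eta(\zeta(n))/n\to1$, it follows that
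\begin{equation}\label{e-zeta}
\zeta(n)\to\infty,\qquad \zeta(2n)\lesssim\zeta(n),\qquad \frac{\eta(a\zeta(n))}{n}\to a^\sigma\quad\text{for each }a>0.
\end{equation}

Norms and inner products are taken with respect to $\mu$. A symmetric Markov operator $T$ is a self-adjoint contraction of $\ell^2(\Gamma,\mu)$. By the spectral theorem, an inequality $F\le G$ between real polynomials on $[-1,1]$ therefore implies $\langle F(T)f,f\rangle\le\langle G(T)f,f\rangle$. The Dirichlet form of $T$ is
\begin{equation}\label{e-form}
\E_T(f)=\langle(I-T)f,f\rangle=\frac12\sum_{x\ne y}(f(x)-f(y))^2\,t(x,y)\mu(x)\mu(y).
\end{equation}
Let $\delta_x=\mathbf 1_{\{x\}}/\mu(x)$, so that $t_{2n}(x,x)=\norm{T^n\delta_x}_2^2$. Then $\psi_T$ is non-increasing and $\psi_T(0)\le C_\mu$. Writing $f=\sum_xf(x)\mu(x)\delta_x$ and using the triangle inequality, we also get
\begin{equation}\label{e-12}
\norm{T^nf}_2^2\le\psi_T(n)\norm{f}_1^2.
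\end{equation}

Averaging over two consecutive times corresponds to the polynomials
\[
w_n(\lambda)=\tfrac12(\lambda^{2n}+\lambda^{2n+1}),\qquad n\ge1.
\]
On $[-1,1]$ they satisfy $0\le w_n(\lambda)\le\lambda^{2n}$ and
\begin{equation}\label{e-w}
1-w_n(\lambda)\simeq 1\wedge n(1-\lambda).
\end{equation}
Indeed, for $\lambda\le0$ both sides lie in $[\frac12,1]$, and for $\lambda\ge0$ we have
\[
1-3n(1-\lambda)\le\lambda^{3n}\le w_n(\lambda)\le\lambda^n\le e^{-n(1-\lambda)}.
\]

\begin{lemma}\label{l-energy}
Let $T$ be a symmetric Markov operator, $x\in\Gamma$ and $n\ge1$. Then $f=w_n(T)\delta_x$ satisfies
\[
\norm f_1=1,\qquad\norm f_2^2\le\psi_T(n),\qquad\E_T(f)\le\psi_T(n)/n.
\]
\end{lemma}
\begin{proof}
The function $f$ is an average of two probability densities. The other two claims follow from the spectral theorem, because $w_n^2\le\lambda^{2n}$ and $n(1-\lambda)w_n^2\le\lambda^{2n}$ on $[-1,1]$. For the last inequality, note that
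\[
2n(1-\lambda)w_n(\lambda)=n\lambda^{2n}(1-\lambda^2)\le\sum_{i=0}^{n-1}\lambda^{2i}(1-\lambda^2)\le1.\qedhere
\]
\end{proof}

\section{Comparison of Dirichlet forms using subordination}

For real $r\ge1$, consider the symmetric Markov operator $H_r=w_m(P)$, where $m=\lceil r^\gamma\rceil$. Its kernel is $h_r=\frac12(p_{2m}+p_{2m+1})$. Both times lie in $[r^\gamma,5r^\gamma]$, and $\gamma/(\gamma-1)>1$. Hence \eqref{e-vc}, \eqref{e-ue} and \eqref{e-le} give
\begin{equation}\label{e-h}
\frac{\mathbf 1_{\{d(x,y)\le r\}}}{V(r)}\lesssim h_r(x,y)\lesssim\frac{e^{-d(x,y)/r}}{V(r)}.
\end{equation}
The goal of this section is the next pair of inequalities.

\begin{proposition}\label{p-comp}
Under the assumptions of Theorem \ref{t-main}, for all $R\ge2$ and $f\in\ell^2(\Gamma,\mu)$,
\begin{equation}\label{e-comp}
\E_{H_R}(f)\lesssim\eta(R)\,\E_K(f)\lesssim\norm f_2^2+R^\gamma\E_P(f).
\end{equation}
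\end{proposition}

We first compare $K$ with a mixture of the operators $H_r$.

\begin{lemma}\label{l-sub}
For all $f\in\ell^2(\Gamma,\mu)$, we have $\displaystyle\E_K(f)\simeq\int_1^\infty\E_{H_r}(f)\,\frac{dr}{r\phi(r)}$.
\end{lemma}
\begin{proof}
By \eqref{e-form} and \eqref{e-J}, it is enough to show that
\[
\int_1^\infty h_r(x,y)\,\frac{dr}{r\phi(r)}\simeq\frac1{V(\rho)\phi(\rho)}\qquad\text{when }\rho=d(x,y)\ge1.
\]
For $r\in[\rho,2\rho]$, the estimates \eqref{e-h}, \eqref{e-vc} and \eqref{e-pot} give $h_r(x,y)/\phi(r)\gtrsim1/(V(\rho)\phi(\rho))$. This proves the lower bound. For the upper bound, the same three estimates and the substitution $u=\rho/r$ give
\[
V(\rho)\phi(\rho)\int_1^\infty h_r(x,y)\,\frac{dr}{r\phi(r)}
\lesssim\int_0^\infty\big(u^{\beta/2}+u^{\alpha+2\beta}\big)e^{-u}\,\frac{du}u<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-comp}]
For $a,b\ge0$ we have
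\[
(1\wedge a)(1\wedge b)\le1\wedge ab\le(1\wedge a)(1+b).
\]
Take $a=(r/R)^\gamma$ and $b=R^\gamma(1-\lambda)$, and put $\theta(r)=1\wedge(r/R)^\gamma$. By \eqref{e-w},
\[
\theta(r)\big(1-w_{\lceil R^\gamma\rceil}(\lambda)\big)\lesssim1-w_{\lceil r^\gamma\rceil}(\lambda)\lesssim\theta(r)\big(1+R^\gamma(1-\lambda)\big)
\]
for all $r\ge1$ and $\lambda\in[-1,1]$. The spectral theorem for $P$ turns this into
\[
\theta(r)\,\E_{H_R}(f)\lesssim\E_{H_r}(f)\lesssim\theta(r)\big(\norm f_2^2+R^\gamma\E_P(f)\big).
\]
Integrate against $dr/(r\phi(r))$. By Lemma \ref{l-sub}, it remains to check that
\[
\int_1^\infty\frac{\theta(r)\,dr}{r\phi(r)}=R^{-\gamma}\int_1^R\frac{r^{\gamma-1}\,dr}{\phi(r)}+\int_R^\infty\frac{dr}{r\phi(r)}\simeq\frac1{\eta(R)}.
\]
The first term is comparable to $1/\eta(R)$, because the omitted integral over $[0,1]$ is a fixed multiple of the integral over $[1,2]$. By \eqref{e-pot}, the second term is $\lesssim1/\phi(R)$, while the range $[R/2,R]$ already contributes $\gtrsim1/\phi(R)$ to the first.
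\end{proof}

\section{Upper bound on \texorpdfstring{$\psi_K$}{psi K}}\label{s-upper}

We apply the first inequality of \eqref{e-comp} to the heat kernel of $K$.

\begin{proof}[Proof of the upper bound in Theorem \ref{t-main}]
Let $x\in\Gamma$, $n\ge1$, $R\ge2$ and $f=w_n(K)\delta_x$. Since $f\ge\frac12K^{2n}\delta_x\ge0$, the estimates \eqref{e-h} and \eqref{e-comp} give
\[
\tfrac14k_{4n}(x,x)\le\norm f_2^2=\langle H_Rf,f\rangle+\E_{H_R}(f)\lesssim\frac{\norm f_1^2}{V(R)}+\eta(R)\,\E_K(f).
\]
Using Lemma \ref{l-energy} and taking the supremum over $x$, we obtain
\[
\psi_K(2n)\lesssim\frac1{V(R)}+\frac{\eta(R)}n\,\psi_K(n).
\]
Set $U(n)=\psi_K(n)V(\zeta(n))$. We have $V(\zeta(2n))\lesssim V(\zeta(n))$ by \eqref{e-zeta} and \eqref{e-vc}. Hence, with $C_1$ independent of $n$ and $R$,
\[
U(2n)\le C_1\frac{V(\zeta(n))}{V(R)}+C_1\frac{\eta(R)}n\,U(n).
\]
Fix $a\in(0,1)$ with $C_1a^\sigma<\frac12$ and take $R=a\zeta(n)$. By \eqref{e-zeta} and \eqref{e-vc}, for all large $n$ we have $R\ge2$ and
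\[
U(2n)\le C_1C_Da^{-\alpha}+\tfrac12U(n).
\]
Therefore the sequence $U(2^j)$ is bounded. Since $\psi_K$ is non-increasing, $U(n)\lesssim U(2^j)$ whenever $2^j\le n<2^{j+1}$. As $U(0)$ is finite, $U$ is bounded on $\N$.
\end{proof}

\section{Lower bound on \texorpdfstring{$\psi_K$}{psi K}}

We apply the second inequality of \eqref{e-comp} to the heat kernel of $P$.

\begin{proof}[Proof of the lower bound in Theorem \ref{t-main}]
Let $x\in\Gamma$, $R\ge2$, $m=\lceil R^\gamma\rceil$ and $f=w_m(P)\delta_x=h_R(x,\cdot)$. By \eqref{e-h}, $f\gtrsim1/V(R)$ on $B(x,R)$, so $\norm f_2^2\gtrsim1/V(R)$. By \eqref{e-comp}, Lemma \ref{l-energy} and \eqref{e-ue},
\[
\eta(R)\,\E_K(f)\lesssim\norm f_2^2+m\,\E_P(f)\le2\psi_P(m)\lesssim\frac1{V(R)}.
\]
By convexity, $\lambda^{2n}\ge1-2n(1-\lambda)$ for all real $\lambda$. Since $\norm f_1=1$, \eqref{e-12} and the spectral theorem for $K$ give
\[
\psi_K(n)\ge\norm{K^nf}_2^2\ge\norm f_2^2-2n\,\E_K(f)\ge\frac{c_1}{V(R)}\left(1-\frac{C_2\,n}{\eta(R)}\right),
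\]
where $c_1,C_2>0$ do not depend on $n$ or $R$. Fix $a>1$ with $a^\sigma>2C_2$ and take $R=a\zeta(n)$. By \eqref{e-zeta} there is $n_0$ such that, for $n\ge n_0$, we have $R\ge2$ and the last factor is at least $\frac12$. Then \eqref{e-vc} gives
\[
\psi_K(n)\ge\frac{c_1}{2C_Da^\alpha\,V(\zeta(n))},\qquad n\ge n_0.
\]
For the finitely many $n<n_0$, use $\psi_K(n)\ge\psi_K(n_0)$ and decrease the constant. This completes the proof of Theorem \ref{t-main}.
\end{proof}

\end{document}
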